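\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathbb I}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\ve}{\varepsilon}
\newcommand{\bu}{\mathbf u}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Painlev\'e asymptotics to all orders]{The Coupled Hirota Equation with Solitons and Spectral Singularities: Painlev\'e Asymptotics to All Orders in the Transition Zone}
\author{Claude}
\date{Autonomous unpublished manuscript}

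\begin{abstract}
We study Schwartz solutions of the focusing $N$-component Hirota equation near the ray $x/t=1/(12\alpha)$. A Painlev\'e expansion holds there if and only if the transmission coefficient is finite at the critical point. Infinitely many eigenvalues, multiple poles, spectral singularities elsewhere and solitons moving along the ray are all allowed. We obtain the expansion to all orders, with coefficients given algebraically by one scalar Painlev\'e II transcendent and its derivatives. It is uniform for $x/t\geq1/(12\alpha)-t^{-\delta}$, for any $\delta>0$. For exponentially decaying data, a suitable truncation is exponentially accurate in a sector that overlaps the oscillatory region.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the behavior for large $t$ of the coupled Hirota equation
\begin{equation}\label{1.1}
\ii\bu_t+\tfrac12\bu_{xx}+|\bu|^2\bu+\ii\alpha\left[\bu_{xxx}+3|\bu|^2\bu_x+3(\bu_x\bu^\dag)\bu\right]=0,\qquad \bu(x,0)=\bu_0(x),
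\end{equation}
where $\alpha>0$ and $\bu$ is a row vector with $N\geq1$ complex components. The case $N=2$ models two ultrashort pulses in an optical fiber and has a $3\times3$ Lax pair. Its integrability goes back to Tasgal and Potasek \cite{TP}, and its well-posedness was studied by Huo and Jia \cite{HJ}. Throughout, $\bu$ is a solution in $C^\infty([0,\infty);\mathcal S(\R))$.

Long-time asymptotics for integrable equations are usually derived from a Riemann--Hilbert (RH) problem by the method of Deift and Zhou \cite{DZ}. For $N=2$, Liu and Zhao found an oscillatory sector and a sector of rapid decay, separated by the ray $x/t=1/(12\alpha)$; see the account in \cite[Section 1]{ZW}. Zhao and Wang \cite{ZW} then treated the transition zone
\[
\mathcal T\doteq\left\{\left|\frac xt-\frac1{12\alpha}\right|t^{2/3}\leq C\right\}.
\]
For data without eigenvalues and spectral singularities, they expressed the leading term through a coupled Painlev\'e II system, with error $O(t^{-2/3})$.

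Painlev\'e regions of this kind have been known since \cite{SA,DZ}; the defocusing Hirota equation is treated in \cite{XJF}. Expansions to all orders were obtained by Charlier and Lenells \cite{CL} for the defocusing mKdV equation, and by Huang and Lenells \cite{HL} for the Sasa--Satsuma equation without solitons. Both concern zones of width $O(t^{1/3})$. The higher coefficients are shown there to be smooth functions, and two of them are computed in \cite{CL} when the leading one vanishes. With finitely many solitons, the leading term was studied by Chen and Liu \cite{ChL} for the focusing mKdV equation and by Xun and Fan \cite{XF} for the Sasa--Satsuma equation. Here we compute every coefficient, enlarge the zone, and reduce the spectral hypotheses to a single necessary and sufficient condition.

Put
\begin{equation}\label{1.2}
\bu(x,t)=\e^{\ii\Theta}q(X,T),\qquad \Theta=\frac{x}{6\alpha}-\frac{t}{108\alpha^2},\qquad X=x-\frac t{12\alpha},\qquad T=\alpha t,
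\end{equation}
and
\[
\ve=(3T)^{-1/3},\qquad y=\ve X,\qquad \ell=\sqrt{1+\max(-y,0)},\qquad h=\ve\ell .
\]
Thus $h^2=\ve^2+\max(-X,0)/(3T)$. In particular $h\asymp t^{-1/3}$ in $\mathcal T$ and to its right, and $h=O(t^{-1/3}+t^{-\delta/2})$ for $x/t\geq1/(12\alpha)-t^{-\delta}$.

Let $1/a(k)$ and $\varrho(k)$ be the transmission and reflection coefficients defined in \eqref{2.4}. Our spectral parameter places the critical point at $k=0$. If $a(0)\neq0$, the set
\[
Z\doteq\{\lambda: a(\lambda)=0,\ \pi/3\leq\arg\lambda\leq2\pi/3\}
\]
is finite. Let $Z_0$ be its part on the two bounding rays, and $Z_+=Z\setminus Z_0$. The solitons attached to $Z_0$ have speed $1/(12\alpha)$, and those attached to $Z_+$ are faster. Let $S(X,T;k)$ be the rational matrix of Theorem \ref{thB}, which carries these poles, and let $q^{\rm sol}=-2\ii\lim_{k\to\infty}kS_{12}$ be the corresponding multi-soliton. Matrices of size $N+1$ are always split into blocks of sizes $1$ and $N$. If $Z=\emptyset$, then $S=\I$ and $q^{\rm sol}=0$.

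Let $p(y;\mu)$ be the Ablowitz--Segur solution of
\begin{equation}\label{1.3}
p''=yp-2\mu p^3,\qquad p\sim\Ai(y)\quad(y\to+\infty),
\end{equation}
where a prime denotes $\partial_y$, and put $w=p'^2-yp^2+\mu p^4$. Define polynomials $A_j,B_j$ in $y,\mu,p,p'$ by $B_0=0$, $B_1=-p$ and, for $j\geq1$,
\begin{equation}\label{1.4}
jA_j=p'B_j'-p(y-\mu p^2)B_j-(j-1)pB_{j-1},\qquad B_{j+1}=B_j'-\mu pA_j .
\end{equation}
For example, $A_1=-w$ and $B_2=\mu pw-p'$. For a column $\bc$ and a row $\bd$ of length $N$, set $\mu=\bd\bc$ and
\begin{equation}\label{1.5}
\Phi_j(y,\bc,\bd)\doteq\frac1{(2\ii)^j}\begin{pmatrix}\mu A_j&(-1)^{j+1}B_j\bd\\ B_j\bc&(-1)^jA_j\bc\bd\end{pmatrix}.
\end{equation}
Regard $G_j(k)\doteq S(k)\Phi_j(y,\varrho^\dag(k),\varrho(k))S(k)^{-1}$ as a Taylor series at $k=0$. Starting from $H_0=\I$, define
\begin{equation}\label{1.6}
W_j=\sum_{l=1}^jH_{j-l}\frac{G_l}{k^l},\qquad H_j=P_j-W_j,\qquad q_j=-2\ii\operatorname*{Res}_{k=0}(W_j)_{12},
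\end{equation}
where $P_j$ is the principal part of $W_j$ at $0$. By induction, the coefficient of $k^m$ in $W_j$ involves only Taylor coefficients of order at most $m+j$. Hence $q_j$ is a universal polynomial in $y$, in $\partial_\mu^mp$ and $\partial_\mu^mp'$ at $\mu=|\varrho(0)|^2$ with $m<j$, and in the Taylor coefficients of order less than $j$ of $\varrho,\varrho^\dag,S^{\pm1}$. Our main result is the following.

\begin{theorem}\label{th1}
Assume that $a(0)\neq0$, and let
\[
\mathcal R_n\doteq\Big|\bu(x,t)-\e^{\ii\Theta}\Big(q^{\rm sol}+\sum_{j=1}^n\frac{q_j}{(3\alpha t)^{j/3}}\Big)\Big|.
\]
(i) For every $n\geq1$ there are $C_n,c_n>0$ such that $|q_n|\leq C_n\ell^n$ and $\mathcal R_n\leq C_nh^{n+1}$ for all $(x,t)$ with $h\leq c_n$.\\
(ii) Suppose also that $\bu_0(x)=O(\e^{-\nu|x|})$ for some $\nu>0$. Then there are $C,c>0$, independent of $n$, such that
\[
\mathcal R_n\leq\big(C(h+\ve n^{1/3})\big)^{n+1}+C\e^{-ct}\qquad\text{whenever } h+\ve n^{1/3}\leq c .
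\]
In particular, for small $\delta>0$, $\mathcal R_{\lfloor\delta t\rfloor}$ decays exponentially in $t$, uniformly for $x/t\geq1/(12\alpha)-\delta$.
\end{theorem}

Away from the solitons, the coefficients become functions of $y$ alone.

\begin{theorem}\label{th2}
Assume that $a(0)\neq0$, and fix $n\geq1$ and $\delta>0$. Let $|x/t-1/(12\alpha)|\leq t^{-\delta}$. If $Z_0\neq\emptyset$, assume also that $|X|\geq K_n\log t$ with $K_n$ sufficiently large. Put $Z'=Z_+$ for $X\geq0$ and $Z'=Z$ for $X<0$. Let $D(k)$ be the Blaschke--Potapov product \eqref{B.2} attached to $Z'$, and $\hat\varrho\doteq\varrho D^{-1}/\det D$. Then, uniformly as $t\to\infty$,
\begin{equation}\label{1.7}
\bu(x,t)=\e^{\ii\Theta}\sum_{j=1}^n\frac{\hat q_j(y)}{(3\alpha t)^{j/3}}+O(h^{n+1}),
\end{equation}
where $\hat q_j$ is given by \eqref{1.6} with $(S,\varrho)$ replaced by $(\I,\hat\varrho)$. With $\bd_0=\hat\varrho(0)$, $\bd_1=\partial_k\hat\varrho(0)$ and $\mu=|\varrho(0)|^2$, we have $\hat q_1=p\,\bd_0$ and
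\begin{equation}\label{1.8}
\hat q_2=\frac\ii2\Big\{(p'-\mu pw)\bd_1+pw(\bd_1\bd_0^\dag)\bd_0+2\re(\bd_1\bd_0^\dag)\big[\partial_\mu p'-2p\,\partial_\mu(\mu w)\big]\bd_0\Big\}.
\end{equation}
\end{theorem}

The remaining hypothesis cannot be dropped.

\begin{theorem}\label{th3}
We have $a(0)\neq0$ if and only if there are $y_1<y_2$ such that $\bu=O(t^{-1/3})$ as $t\to\infty$, uniformly for $y_1\leq y\leq y_2$.
\end{theorem}

\begin{remark}
The spectral parameter of \cite{ZW} is $8\alpha k-2/3$. The hypothesis made there is that $a$ has no zero in the closed upper half-plane; in their notation ours is only $s_{11}(-2/3)\neq0$. Their theorem is contained in the case $N=2$, $n=1$, $Z=\emptyset$ of \eqref{1.7}. Their coupled transcendent turns out to be scalar: $(u_p,v_p)=\frac12(s_1,s_2)\,p(y;s_1^2+s_2^2)$. By \eqref{1.8}, their error $O(t^{-2/3})$ is attained whenever $\bd_1$ is not a multiple of $\bd_0$.

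The function $q$ solves \eqref{2.1}, which contains the focusing mKdV equation and, for $q=(f,f^*)$, the Sasa--Satsuma equation. The theorems therefore apply to both. If $q(\cdot,0)$ is a real function $f$ times a constant unit vector, then $a(0)=\cos\int_\R f$, so both cases of Theorem \ref{th3} occur. We do not determine the asymptotic profile when $a(0)=0$.
\end{remark}

\begin{remark}
We use several known devices. The splitting in Lemma \ref{lem2} adapts Zhou's cut-off of the potential \cite{Z} and the use of entire fundamental solutions in \cite{BM}. Nonanalytic extensions come from \cite{MM}, and the soliton outer model from \cite{BJM}. Parametrices with $k$-dependent parameters appear in \cite{KKMST}, and residue recursions in \cite{KMVV}. Our error estimate rests on the a priori bound \eqref{2.5} instead of a small-norm problem. Together with Lemma \ref{lem2}, this makes the zeros of $a$ outside $Z$ irrelevant.
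\end{remark}

Section \ref{sec2} sets up the RH problem, and Section \ref{sec3} proves the three theorems. The Painlev\'e model and the soliton model are built in Appendices \ref{secA} and \ref{secB}.

\section{The basic Riemann--Hilbert problem}\label{sec2}

We write $|\cdot|$ for the operator norm, $k^*$ for the complex conjugate, $F^\sharp(k)=F(k^*)^\dag$, and
\[
\sigma=\begin{pmatrix}1&0\\0&-\I\end{pmatrix},\quad Q=\begin{pmatrix}0&-q\\q^\dag&0\end{pmatrix},\quad L[\bc]=\begin{pmatrix}1&0\\\bc&\I\end{pmatrix},\quad U[\bd]=\begin{pmatrix}1&\bd\\0&\I\end{pmatrix}.
\]
The substitution \eqref{1.2} turns \eqref{1.1} into
\begin{equation}\label{2.1}
q_T+q_{XXX}+3|q|^2q_X+3(q_Xq^\dag)q=0,
\end{equation}
which is the compatibility condition of
\begin{equation}\label{2.2}
\begin{aligned}
\psi_X&=(-\ii k\sigma+Q)\psi,\\
\psi_T&=\big(-4\ii k^3\sigma+4k^2Q+2\ii k\sigma(Q_X-Q^2)+[Q_X,Q]-Q_{XX}+2Q^3\big)\psi .
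\end{aligned}
\end{equation}
Let $E(X,T;k)$ be the solution with $E(0,0;k)=\I$. It is entire in $k$, invertible, and unitary for real $k$. Put $\theta=kX+4k^3T$.

We recall the standard consequences of the Volterra equations. For real $k$ there are Jost matrices $m^\pm\in SU(N+1)$, with $m^\pm\to\I$ as $X\to\pm\infty$, such that
\begin{equation}\label{2.3}
m^\pm(X,T;k)=E(X,T;k)\,m^\pm(0,0;k)\,\e^{\ii\theta\sigma}.
\end{equation}
For fixed $(X,T)$, all their $k$-derivatives are bounded on $\R$. Write $m_1^\pm$ for the first column and $m_2^\pm$ for the other $N$ columns. The matrix $(m_1^-,m_2^+)$ extends analytically to $\C_+$ and is smooth up to $\R$. At infinity it equals $\I+m^{(1)}/k+O(k^{-2})$, where $Q=\ii[\sigma,m^{(1)}]$. The scattering data, which do not depend on $(X,T)$, are defined by
\begin{equation}\label{2.4}
a=\det(m_1^-,m_2^+),\qquad m_1^-=am_1^++\e^{2\ii\theta}m_2^+b,\qquad\varrho=(b/a)^\dag,
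\end{equation}
the last two relations being for real $k$. Unitarity on $\R$ and the maximum principle give
\begin{equation}\label{2.5}
|m_1^-(X,T;k)|\leq1,\qquad|m_2^+(X,T;k)|\leq1\qquad\text{for all }X,\ T\text{ and }\im k\geq0 .
\end{equation}

Define $M=(m_1^-/a,\,m_2^+)$ in $\C_+$ and $M=(M^\sharp)^{-1}$ in $\C_-$. Then:\\
$\bullet$ $M$ is meromorphic off $\R$, and $\det M=1$;\\
$\bullet$ at real points where $a\neq0$, $M_+=m^+L[\varrho^\dag\e^{2\ii\theta}]$ and $M_-=m^+U[-\varrho\,\e^{-2\ii\theta}]$;\\
$\bullet$ $M=\I+O(k^{-1})$ and $-2\ii kM_{12}\to q$ as $k\to\infty$ in either half-plane.\\
In $\C_-$, the entries of the first column of $M$ are, up to sign, conjugates of the maximal minors of $m_2^+(k^*)$. By \eqref{2.5}, this column is also bounded uniformly in $X,T,k$.

The next lemma removes all singularities of $M$ at once.

\begin{lemma}\label{lem2}
There are column vectors $r_m$ on $\C_+$ and $r_s$ on $\R$, independent of $(X,T)$, with the following properties.\\
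(i) The function $ar_m$ is analytic in $\C_+$, smooth up to $\R$, and $O(\e^{C\im k})$. The function $r_s$ and all its derivatives are bounded. At real points where $a\neq0$, $r_m+r_s=\varrho^\dag$.\\
(ii) The function $m^0\doteq m_1^-/a-\e^{2\ii\theta}m_2^+r_m$ is analytic in $\C_+$ and smooth up to $\R$. On $\R$ it equals $m_1^++\e^{2\ii\theta}m_2^+r_s$.\\
(iii) At a zero $\lambda\in\C_+$ of $a$ of order $n_\lambda$, $r_m$ has a pole of order exactly $n_\lambda$.
\end{lemma}

\begin{proof}
Choose $X_0\geq0$ so large that $|m_{22}^+(X_0,0;k)-\I|\leq1/2$ for $\im k\geq0$. With all blocks evaluated at $(X_0,0)$, put
\[
r_m=\e^{-2\ii kX_0}(m_{22}^+)^{-1}m_{21}^-/a,\qquad r_s=-\e^{-2\ii kX_0}(m_{22}^+)^{-1}m_{21}^+ .
\]
The bounds in (i) are clear, and the identity is the lower block of the second relation in \eqref{2.4}.

At $(X_0,0)$, both expressions in (ii) have zero lower block, and each forms with $m_2^+$ a matrix of determinant $1$. So both equal $(1/\det m_{22}^+,0)^{\mathsf T}$, which is analytic in $\C_+$ and smooth up to $\R$. After multiplication by $\e^{-\ii\theta}$, both solve \eqref{2.2}. Since $E^{\pm1}$ is entire, (ii) follows for every $(X,T)$.

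By (i), the pole of $r_m$ has order at most $n_\lambda$. Equality follows from (ii), because $m_1^-(\lambda)\neq0$.
\end{proof}

For $0<\beta<\pi/3$ and $\kappa>0$, let
\[
\Omega(\beta,\kappa)\doteq\{\xi+\ii\eta:|\xi|>\kappa,\ 0<\eta<|\xi|\tan\beta\}.
\]
Let $\Gamma(\beta,\kappa)$ be the curve formed by $[-\kappa,\kappa]$ and the vertical and slanted sides of $\Omega(\beta,\kappa)$, oriented from left to right. With $k=\ve z$, we have $\theta=\vartheta(y,z)\doteq yz+\frac43z^3$. For $z=\xi+\ii\eta$,
\[
\im\vartheta=\eta\big(y+\tfrac43(3\xi^2-\eta^2)\big),\qquad y\geq-\ell^2 .
\]
Hence there are $K_\beta\geq1$ and $c>0$, depending only on $\beta$, such that
\begin{equation}\label{2.6}
|\e^{2\ii\vartheta(y,z)}|\leq\e^{-c|z|^2\im z},\qquad z\in\overline{\Omega(\beta,K_\beta\ell)} .
\end{equation}

\section{Asymptotics in the transition zone}\label{sec3}

\subsection{The case $a(0)\neq0$}
Constants may depend on $n$ unless the contrary is stated. They never depend on $(X,T)$.

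\subsubsection{Modification of the basic RH problem}
Since $a(0)\neq0$ and $a(\infty)=1$, the function $a$ has finitely many zeros with $\pi/6\leq\arg k\leq5\pi/6$. We can therefore fix $\phi\in(\pi/6,\pi/3)$ so that the only zeros with $\phi\leq\arg k\leq\pi-\phi$ are those in $Z$.

Let $\varrho_n$ be the Taylor polynomial of degree $n$ of $\varrho$ at $0$. Fix $k_0>0$ so that $\re(\varrho_n\varrho_n^\sharp)>-1/2$ on the disk $|k|\leq2k_0$ and $a\neq0$ on its closed upper half. For $k=\xi+\ii\eta$ with $\eta\geq0$, put
\[
\tilde r(k)=\sum_{j=0}^nr_s^{(j)}(\xi)\frac{(\ii\eta)^j}{j!},\qquad R=r_m+\tilde r .
\]
Then $\bar\partial\tilde r=\frac12r_s^{(n+1)}(\xi)(\ii\eta)^n/n!$. This extension reproduces polynomials of degree $n$. So Taylor's formula and Lemma \ref{lem2}(i) give
\begin{equation}\label{3.1}
|\bar\partial\tilde r|\leq C\eta^n,\qquad|aR|\leq C\e^{C\eta},\qquad|R-\varrho_n^\sharp|\leq C|k|^{n+1}\ \text{ if }|k|\leq k_0 .
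\end{equation}

Let $\kappa=\max(K_\phi,K)\,h$, with $K$ from Theorem \ref{thA}, and take $h$ so small that $\kappa<k_0\cos\phi$. Write $\Omega=\Omega(\phi,\kappa)$ and $\Gamma=\Gamma(\phi,\kappa)$, and let $\Omega^*,\Gamma^*$ be their mirror images in $\R$. By \eqref{2.6},
\begin{equation}\label{3.2}
|\e^{2\ii\theta}|\leq\e^{-cT|k|^2\eta},\qquad k\in\bar\Omega .
\end{equation}
Define
\[
M^{(1)}=\begin{cases}M\,L[-R\,\e^{2\ii\theta}],&k\in\Omega,\\ M\,U[R^\sharp\e^{-2\ii\theta}],&k\in\Omega^*,\\ M,&\text{elsewhere}.\end{cases}
\]
Then $M^{(1)}M^{(1)\sharp}=\I$, and by Lemma \ref{lem2}(ii),
\begin{equation}\label{3.3}
M^{(1)}=\big(m^0-\e^{2\ii\theta}m_2^+\tilde r,\ m_2^+\big),\qquad k\in\Omega .
\end{equation}
Thus $M^{(1)}$ is smooth on $\bar\Omega$ and on $\bar\Omega^*$, whatever zeros $a$ has in $\bar\Omega$. On $\R\setminus[-\kappa,\kappa]$ both of its boundary values equal the unitary matrix $m^+$. Its only jumps lie on $\Gamma\cup\Gamma^*$, and its only poles lie in $Z\cup Z^*$.

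\subsubsection{Local model}
We let the parameters of the model in Theorem \ref{thA} depend on $k$:
\[
\Phi^{\rm loc}(k)\doteq\Phi^\star\big(y,\varrho_n^\sharp(k),\varrho_n(k);k/\ve\big),\qquad|k|\leq k_0 .
\]
Here $\star=+$ above $\Gamma$, $\star=-$ below $\Gamma^*$, and $\star=0$ in between. This function is analytic off $\Gamma\cup\Gamma^*$.

Carry out the recursion \eqref{1.6} with $(\varrho_n^\sharp,\varrho_n)$ in place of $(\varrho^\dag,\varrho)$. This leaves $q_1,\dots,q_n$ unchanged and makes $G_j$ and $H_j$ analytic on $|k|\leq2k_0$. Put
\[
P=\I+\sum_{j=1}^n\ve^jP_j,\qquad H=\I+\sum_{j=1}^n\ve^jH_j,\qquad\ell_n=\ell+n^{1/3}.
\]

\begin{lemma}\label{lem3}
We have $|q_j|\leq(C\ell_n)^j$ for $j\leq n$. If $\ve\ell_n\leq c$, then $|P-\I|\leq1/2$ for $|k|\geq k_0$, $|H-\I|\leq1/2$ for $|k|\leq k_0$, and
\begin{equation}\label{3.4}
|HS\Phi^{\rm loc}-PS|\leq(C\ve\ell_n)^{n+1},\qquad|k|=k_0 .
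\end{equation}
Here $C$ and $c$ depend on $n$ only through $k_0$ and $\sup_{|k|\leq2k_0}|\varrho_n|$.
\end{lemma}

\begin{proof}
Use the submultiplicative norm $\|\sum f_mk^m\|=\sum|f_m|k_0^m$, for which $\|W_j\|=\|P_j\|+\|H_j\|$. Theorems \ref{thA} and \ref{thB} and Cauchy's estimates on $|k|=2k_0$ give $\|k^{-l}G_l\|\leq\Lambda^l$ for $l\leq n$, with $\Lambda=C\ell_n$. By induction,
\[
\|W_j\|\leq\sum_{l=1}^j(2\Lambda)^{j-l}\Lambda^l\leq(2\Lambda)^j .
\]
This gives the bounds on $q_j$, $P$ and $H$.

In the product $H(\I+\sum_{l=1}^n\ve^lk^{-l}G_l)$, the coefficient of $\ve^j$ is $H_j+W_j=P_j$ for $1\leq j\leq n$. For $j>n$ its norm is at most $(2\Lambda)^j$. On $|k|=k_0$, \eqref{A.1} shows that the second factor differs from $S\Phi^{\rm loc}S^{-1}$ by at most $(C\ve\ell_n)^{n+1}$. This proves \eqref{3.4}.
\end{proof}

\subsubsection{The final step}
Define
\[
F=\begin{cases}PS,&|k|>k_0,\\ HS\Phi^{\rm loc},&|k|<k_0,\end{cases}\qquad\hat M=M^{(1)}F^{-1}.
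\]
By Lemma \ref{lem2}(ii), $M$ satisfies the same pole conditions \eqref{B.1} as $S$, so $\hat M$ has no poles. At infinity, $-2\ii kF_{12}\to q^{\rm sol}+\sum_{j=1}^n\ve^jq_j$. By \eqref{2.5}, \eqref{3.1} and \eqref{3.2}, the integral of $|M^{(1)}-M|$ over the circle $|k|=s$ is $O(s^{-2})$ as $s\to\infty$. Applying Stokes' formula to $\hat M_{12}$ on $|k|<s$ and letting $s\to\infty$, we obtain
\begin{equation}\label{3.5}
\mathcal R_n\leq C\int_{\Gamma\cup\Gamma^*\cup\{|k|=k_0\}}|\hat M_+-\hat M_-|\,|\dd k|+C\iint_{\Omega\cup\Omega^*}|\bar\partial\hat M|\,\dd\xi\,\dd\eta .
\end{equation}

On the circle $|k|=k_0$, the matrix $M^{(1)}$ is uniformly bounded. This follows from \eqref{2.5}, \eqref{3.1} and \eqref{3.2} in the upper half, and from the symmetry and $\det M^{(1)}=1$ in the lower half. By \eqref{3.4}, the circle contributes at most $(C\ve\ell_n)^{n+1}$.

On $\bar\Omega\cup\bar\Omega^*\cup[-\kappa,\kappa]$, let $F_0$ denote $F$ formed with $\star=0$. Then $F_0^{-1}$ is uniformly bounded. Indeed, $S^{-1}$ is bounded there, and $\Phi^0$ has determinant $1$, is unitary on the segment, and is bounded elsewhere by \eqref{A.1}.

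On $[-\kappa,\kappa]$ we split the jump of $\hat M$ in two by inserting the intermediate value $m^+F_0^{-1}$. We count one part with $\Gamma$ and the other with $\Gamma^*$. On all of $\Gamma$ we then have
\[
\hat M_+-\hat M_-=\e^{2\ii\theta}\big(m_2^+(R-\mathbf 1_{|k|<k_0}\varrho_n^\sharp),\ 0\big)F_0^{-1}.
\]
Since $|a|$ is bounded below on $\Gamma$, \eqref{2.5}, \eqref{3.1} and \eqref{3.2} yield
\[
\int_\Gamma|\hat M_+-\hat M_-|\,|\dd k|\leq C\kappa^{n+2}+C\int_0^\infty s^{n+1}\e^{-cTs^3}\dd s+C\int_{k_0}^\infty\e^{Cs-cTs^3}\dd s\leq Ch^{n+2}.
\]
In $\Omega$, \eqref{3.3} gives $\bar\partial\hat M=-\e^{2\ii\theta}(m_2^+\bar\partial\tilde r,\,0)F_0^{-1}$. Since $\kappa\geq\ve$,
\[
\iint_\Omega|\bar\partial\hat M|\,\dd\xi\,\dd\eta\leq C\int_\kappa^\infty\!\!\int_0^\infty\eta^n\e^{-cT\xi^2\eta}\,\dd\eta\,\dd\xi\leq CT^{-n-1}\kappa^{-2n-1}\leq C\ve^{n+2}.
\]
The same estimates hold on $\Gamma^*$ and $\Omega^*$, with the bounded first column of $M$ in place of $m_2^+$. Now \eqref{3.5} proves Theorem \ref{th1}(i).

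For part (ii), the Volterra equations show that $m^\pm(X_0,0;\cdot)$ are bounded and analytic in $|\im k|<\nu/4$. Hence $r_s$ extends to a bounded analytic function in $0<\im k<\nu/4$, and $\varrho$ is analytic near $0$. Repeat the argument with
\[
\varrho_n=\varrho,\qquad\tilde r=\chi(\eta)r_s(k),\qquad 2k_0<\nu/8,
\]
where $\chi$ is smooth, equals $1$ on $[0,\nu/8]$ and is supported in $[0,\nu/4)$. These choices do not depend on $n$. Now $R=\varrho^\sharp$ in the upper half of the disk $|k|\leq k_0$, and $\bar\partial\tilde r$ is bounded and vanishes for $\eta\leq\nu/8$. So $\Gamma,\Gamma^*,\Omega,\Omega^*$ contribute $O(\e^{-cT})$ to \eqref{3.5}, uniformly in $n$. The circle contributes at most $(C\ve\ell_n)^{n+1}$, with $C$ independent of $n$, and $\ve\ell_n=h+\ve n^{1/3}$. Finally, if $\delta$ is small, $n=\lfloor\delta t\rfloor$ and $X\geq-\delta t$, then $\ve\ell_n\leq\min(c,1/(2C))$ for large $t$. This completes the proof of Theorem \ref{th1}.

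\subsubsection{Removal of the solitons}
We prove Theorem \ref{th2}. In its range, $|\e^{-2\ii\theta(\lambda)}|\leq\e^{-ct}$ for $\lambda\in Z_+$ and large $t$, while $|\e^{2\ii\theta(\lambda)}|=\e^{-2X\im\lambda}$ for $\lambda\in Z_0$. So the quantity $\omega$ of Lemma \ref{lemB} is $O(\ve^{n+1})$ if $K_n$ is large.

That lemma gives $q^{\rm sol}=O(\omega)$ and $S=\Delta+O(\omega)$ on $|k|\leq2k_0$. Replacing $S$ by $\Delta$ changes $G_l$ by $O(\omega\ell^l)$, and hence $\ve^jq_j$ by $O(\omega h^j)$. Since $D$ is unitary on $\R$, \eqref{1.5} gives
\[
\Delta\,\Phi_j(y,\varrho^\dag,\varrho)\,\Delta^{-1}=\Phi_j(y,\hat\varrho^\dag,\hat\varrho).
\]
Thus \eqref{1.7} follows from Theorem \ref{th1}.

Let a dot denote $\partial_k$. By \eqref{1.6}, $\operatorname{Res}W_1=G_1(0)$ and $\operatorname{Res}W_2=\dot G_2(0)-\dot G_1(0)G_1(0)$. With $\bd=\hat\varrho(k)$ and $\mu=\bd\bd^\dag$, this gives $\hat q_1=p\,\bd_0$ and
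\[
\hat q_2=-\frac\ii2\Big\{p\,\partial_k(\mu w)\,\bd-w\,\partial_k(p\bd)\,\bd^\dag\bd+\partial_k\big[(\mu pw-p')\bd\big]\Big\}_{k=0}.
\]
The two terms containing $\dot p$ cancel, and $\dot\mu(0)=2\re(\bd_1\bd_0^\dag)$. This is \eqref{1.8}.

\subsection{The case $a(0)=0$}
We prove Theorem \ref{th3}. If $a(0)\neq0$, Theorem \ref{th2} gives the bound for $1\leq y\leq2$. Conversely, suppose that $|q|\leq C\ve$ for $y_1\leq y\leq y_2$ and $T\geq T_0$. We show that $a(0)=0$ is impossible.

\begin{lemma}\label{lem4}
The entire functions $z\mapsto E(y_1/\ve,T;\ve z)$, $T\geq T_0$, are locally uniformly bounded.
\end{lemma}

\begin{proof}
We use the gauge of \cite{ZT}. Let $E_0=E(X,T;0)$, which is unitary, and put
\[
\Xi=E_0^{-1}E,\qquad\mathsf s=E_0^{-1}\sigma E_0,\qquad\mathsf n=E_0^{-1}\sigma QE_0 .
\]
Since $\mathsf n_X=E_0^{-1}\sigma(Q_X+2Q^2)E_0$, the system \eqref{2.2} becomes
\[
\Xi_X=-\ii k\,\mathsf s\,\Xi,\qquad\Xi_T=2\ii k(\mathsf n\,\Xi)_X+\mathsf r\,\Xi,
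\]
where $\mathsf r=E_0^{-1}(-4\ii k^3\sigma+4k^2Q-6\ii k\sigma Q^2)E_0-2k^2\mathsf n\mathsf s$. Note that $|\mathsf n|=|q|$ and $|\mathsf r|\leq C|k|(|k|+|q|)^2$.

Fix $\Lambda\geq1$ and an interval $J\subset[y_1,y_2]$ which contains $y_1$ and has length in $(0,1/(4\Lambda)]$. Take a smooth $\chi\geq0$ supported in $J$ with $\int\chi=1$, and set
\[
\tilde\Xi(T;k)=\int\chi(y)\,\Xi(y/\ve,T;k)\,\dd y .
\]
Let $|k|\leq\Lambda\ve$. For $y\in J$, the $X$-equation gives $|\Xi-\tilde\Xi|\leq(\e^{1/4}-1)|\Xi|$, so $|\Xi|\leq2|\tilde\Xi|$. Integrating by parts in $y$, we find
\[
\partial_T\tilde\Xi=\int\big(-2\ii k\ve\chi'\mathsf n+\chi\mathsf r-\ii ky\ve^2\chi\mathsf s\big)\Xi\,\dd y,\qquad\text{so}\qquad|\partial_T\tilde\Xi|\leq C_\Lambda|k|\ve^2|\tilde\Xi| .
\]
Since $\ve$ decreases, the condition $|k|\leq\Lambda\ve$ also holds at all earlier times. Moreover, $\int_0^T(3s)^{-2/3}\dd s=1/\ve$. Gronwall's inequality gives $|\tilde\Xi(T;k)|\leq\e^{\Lambda C_\Lambda}|\tilde\Xi(T_0;k)|$, which is bounded independently of $T$.
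\end{proof}

By Montel's theorem, these functions converge along a sequence $T\to\infty$ to an entire function $E_\infty$, and $E_\infty(0)$ is unitary. Suppose that $a(0)=0$. By \eqref{2.4}, the unit vector $\mathbf v=m_1^-(0,0;0)$ then equals $m_2^+(0,0;0)b(0)$, and $|b(0)|=1$. Put $f=E_\infty\mathbf v$, so that $|f(0)|=1$.

Formula \eqref{2.3} persists in $\C_+$ for $m_1^-$ and $m_2^+$. Passing to the limit in the two bounds \eqref{2.5}, we obtain both $|f|\leq|\e^{-\ii\vartheta}|$ and $|f|\leq|\e^{\ii\vartheta}|$. Therefore
\[
|f(z)|\leq\e^{-|\im\vartheta(y_1,z)|},\qquad\im z\geq0 .
\]
In particular $|f|\leq1$, and $|f(\ii s)|\leq\e^{y_1s-4s^3/3}$ for $s>0$. For any $\tau>0$, the function $f(z)\e^{-\ii\tau z}$ has exponential type in $\C_+$ and is bounded on $\R$ and on $\ii\R_+$. The Phragm\'en--Lindel\"of theorem, applied in the two quadrants and then in $\C_+$, gives $|f(z)|\leq\e^{-\tau\im z}$. Letting $\tau\to\infty$ yields $f\equiv0$, a contradiction. This proves Theorem \ref{th3}.

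\appendix
\section{A Painlev\'e II Riemann--Hilbert problem with vector parameters}\label{secA}

We need the model for complex parameters, with bounds uniform in $y\in\R$. We build it from the Airy integral equation of Ablowitz and Segur \cite{AS}; see also \cite{TW}. Fix $\phi\in(0,\pi/3)$, write $\ell_n=\ell+n^{1/3}$, and let
\[
\Sigma^0=\{|\im z|\leq|\re z|\tan\phi\},\qquad\Sigma^\pm=\{\pm\im z\geq|\re z|\tan\phi\}.
\]

\begin{theorem}\label{thA}
For $y\in\R$ and $\re(\bd\bc)>-1/2$ there is a matrix $\Phi^0(y,\bc,\bd;z)$, entire in $z$ and jointly analytic in $(\bc,\bd,z)$, with the following properties. Put $\Phi^+=\Phi^0L[\bc\,\e^{2\ii\vartheta}]$ and $\Phi^-=\Phi^0U[-\bd\,\e^{-2\ii\vartheta}]$.\\
(i) There is $K=K(\phi)$ such that, for $\star\in\{0,+,-\}$, $z\in\Sigma^\star$, $|z|\geq K\ell$ and $n\geq0$,
\begin{equation}\label{A.1}
\Big|\Phi^\star-\I-\sum_{j=1}^n\frac{\Phi_j}{z^j}\Big|\leq\Big(\frac{C\ell_n}{|z|}\Big)^{n+1},\qquad|\Phi_j|\leq(C\ell_j)^j .
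\end{equation}
The constant $C$ depends only on $\phi$ and on a bound for $|\bc|+|\bd|$.\\
(ii) We have $\det\Phi^0=1$. If $\bc=\bd^\dag$ and $z\in\R$, then $\Phi^0$ is unitary.\\
(iii) The $\Phi_j$ are given by \eqref{1.3}--\eqref{1.5}. The function $p$ is smooth in $y\in\R$ and analytic for $\re\mu>-1/2$.
\end{theorem}

\begin{proof}
\emph{Construction.} Let $\mathcal H$ be the self-adjoint operator on $L^2(0,\infty)$ with kernel $\Ai(y+s+s')$. The Fourier transform of $\Ai$ is unimodular, so $\|\mathcal H\|\leq1$. With $\mu=\bd\bc$, it follows that $\|(1+\mu\mathcal H^2)^{-1}\|\leq2$. Put $\varphi=(1+\mu\mathcal H^2)^{-1}\Ai(y+\cdot)$. Since $\int_y^\infty\Ai^2\leq C\ell$,
\begin{equation}\label{A.2}
\|\mathcal H\varphi\|_2\leq\|\varphi\|_2\leq C\ell^{1/2}.
\end{equation}
Both $\varphi$ and $\mathcal H\varphi$ decay faster than any exponential. Write $\langle f,g\rangle=\int_0^\infty fg$ and $e_z(s)=\e^{2\ii zs}$, and define the entire functions
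\[
\sA^0(z)=-\langle\mathcal H\varphi,e_{-z}\rangle,\qquad\sB^0(z)=-\langle\varphi,e_{-z}\rangle .
\]
Let $\gamma=\Gamma(\beta,K_\beta\ell)$ with $0<\beta<\pi/3$. For $z\notin\gamma$, put
\[
f_z(s)=\frac1{2\pi\ii}\int_\gamma\frac{\e^{2\ii\vartheta(y+s,\zeta)}}{\zeta-z}\dd\zeta,\qquad\sA(z)=\langle\varphi,f_z\rangle,\qquad\sB(z)=f_z(0)-\mu\langle\mathcal H\varphi,f_z\rangle .
\]
Since $\int_\gamma\e^{2\ii\vartheta(y,\zeta)}\dd\zeta=\pi\Ai(y)$, we have $f_z=-\mathcal He_{-z}$ for $\im z<0$. Hence $\sA=\sA^0$ and $\sB=\sB^0$ below $\gamma$. Above $\gamma$, the residue at $\zeta=z$ gives
\[
\sA(z)=\sA^0(z)-\e^{2\ii\vartheta}\sB^0(-z),\qquad\sB(z)=\sB^0(z)+\e^{2\ii\vartheta}\big(1+\mu\sA^0(-z)\big).
\]
Set
\begin{equation}\label{A.3}
\Phi(z)=\I+\begin{pmatrix}\mu\sA(z)&-\sB(-z)\bd\\ \sB(z)\bc&\sA(-z)\bc\bd\end{pmatrix},
\end{equation}
and let $\Phi^0$ be the same matrix formed with $\sA^0,\sB^0$. The preceding identities say that $\Phi=\Phi^+$ above $\gamma$, $\Phi=\Phi^-$ below $\gamma^*$, and $\Phi=\Phi^0$ in between.

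\emph{Estimates.} Let $|g(\zeta)|\leq|\zeta|^m$ on $\gamma$, and put $\hat g(s)=\int_\gamma g(\zeta)\e^{2\ii\vartheta(y+s,\zeta)}\dd\zeta$. Then
\begin{equation}\label{A.4}
|\hat g(0)|+\ell^{1/2}\|\hat g\|_{L^2(0,\infty)}\leq C^{m+1}\ell_m^m\,\ell .
\end{equation}
For the real segment, whose length is $O(\ell)$, this follows from Plancherel's theorem. On the rest of $\gamma$, use Minkowski's inequality, \eqref{2.6} and $\|e_\zeta\|_2=(4\im\zeta)^{-1/2}$. On the vertical pieces, $|\zeta|\leq C\ell$ and $|\e^{2\ii\vartheta}|\leq\e^{-c\im\zeta}$. On the rays, $|\zeta|^m|\e^{2\ii\vartheta}|\leq(C\ell_m)^m\e^{-c|\zeta|^3}$. This proves \eqref{A.4}.

Choose $\beta>\phi$ if $\star=0$, and $\beta<\phi$ otherwise. For $K$ large, $z\in\Sigma^\star$ and $|z|\geq K\ell$, we then have $\Phi(z)=\Phi^\star(z)$ and $\operatorname{dist}(\pm z,\gamma)\geq c|z|$. Insert
\[
\frac1{\zeta-z}=-\sum_{j=1}^n\frac{\zeta^{j-1}}{z^j}+\frac{\zeta^n}{z^n(\zeta-z)}
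\]
into $f_z$, and likewise into $f_{-z}$. Applying \eqref{A.2} and \eqref{A.4} to each term gives (i).

The entire function $\det\Phi^0=\det\Phi^\pm$ tends to $1$. If $\bc=\bd^\dag$, the entire function $\Phi^0\Phi^{0\sharp}=\Phi^\pm\Phi^{\mp\sharp}$ tends to $\I$. Liouville's theorem gives (ii).

\emph{The coefficients.} Put $\tau=2\ii z$, and write the expansions just obtained as $\sA\sim\sum A_j\tau^{-j}$ and $\sB\sim\sum B_j\tau^{-j}$. Then \eqref{A.3} gives \eqref{1.5}. The function
\[
p\doteq-B_1=\Ai(y)-\mu\langle\mathcal H\varphi,\Ai(y+\cdot)\rangle
\]
is smooth in $y$, analytic in $\mu$, and satisfies $p\sim\Ai(y)$ as $y\to+\infty$.

The integral formulas show that the expansions may be differentiated in $y$ and $z$. The matrices $\Phi^\pm\e^{-\ii\vartheta\sigma}$ differ from $\Psi=\Phi^0\e^{-\ii\vartheta\sigma}$ by constant right factors. As in \cite[Appendix A]{ZW}, Liouville's theorem therefore gives
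\[
\Psi_y\Psi^{-1}=-\ii z\sigma+\ii[\sigma,\Phi_1],\qquad\Psi_z\Psi^{-1}=-\ii(4z^2+y)\sigma+4\ii z[\sigma,\Phi_1]-4\Phi_1' .
\]
For the first column of $\Psi$ these equations read
\begin{align}
\sA'&=-p\sB,&\sB'&=\tau\sB+p(1+\mu\sA),\label{A.5}\\
\sA_\tau&=p\sB'-p'\sB,&\sB_\tau&=(y-\mu p^2)\sB-\tau\sB'-p'(1+\mu\sA),\label{A.6}
\end{align}
first for $\mu\neq0$ and then for $\mu=0$ by continuity. From \eqref{A.5} we get $A_1'=p^2$ and $B_{j+1}=B_j'-\mu pA_j$. The coefficient of $\tau^{-1}$ in the second equation of \eqref{A.6} is then $p''=yp-2\mu p^3$. Finally, \eqref{A.5} and \eqref{A.6} imply
\[
\tau\sA_\tau+p\sB_\tau=p(y-\mu p^2)\sB-p'\sB' .
\]
The coefficient of $\tau^{-j}$ in this identity is the first relation in \eqref{1.4}.
\end{proof}

\section{A model Riemann--Hilbert problem for the solitons}\label{secB}

\begin{theorem}\label{thB}
For every $(X,T)$ there is a unique rational matrix $S$, analytic off $Z\cup Z^*$ and with $S(\infty)=\I$, such that for each $\lambda\in Z$,
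\begin{equation}\label{B.1}
S\,L[-r_m\e^{2\ii\theta}]\ \text{ is analytic at }\lambda,\qquad S\,U[r_m^\sharp\e^{-2\ii\theta}]\ \text{ is analytic at }\lambda^* .
\end{equation}
It satisfies $\det S=1$ and $SS^\sharp=\I$. Outside any neighborhood of $Z\cup Z^*$, the matrices $S^{\pm1}$ are bounded uniformly in $(X,T)$.
\end{theorem}

\begin{proof}
The conditions \eqref{B.1} form a square linear system for the principal parts, of order at most $n_\lambda$, of the first column at $\lambda$ and of the other columns at $\lambda^*$. They imply that $SS^\sharp$ and $\det S$ are entire. For a solution vanishing at infinity we get $SS^\sharp=0$, so $S=0$ on $\R$. The system is therefore uniquely solvable, and the two identities follow from Liouville's theorem.

In particular, $S$ is unitary on $\R$. Let $\mathcal B=\prod_{\lambda\in Z}\big(\frac{k-\lambda}{k-\lambda^*}\big)^{n_\lambda}$. The maximum principle gives $|\mathcal B^{\pm1}S|\leq1$ in $\C_\pm$, and $S^{-1}=S^\sharp$.
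\end{proof}

Let $Z'\subset Z$. We construct an $N\times N$ matrix $D$, starting from $D=\I$. If $Dr_m$ has a pole at some $\lambda\in Z'$, let $\Pi$ be the orthogonal projection onto its leading Laurent coefficient, and multiply $D$ on the left by $\I-\Pi+\frac{k-\lambda}{k-\lambda^*}\Pi$. This lowers the order of that pole by exactly one and preserves the orders of the others. By Lemma \ref{lem2}(iii), the process ends with a rational $D$ such that $D(\infty)=\I$, $DD^\sharp=\I$ and
\begin{equation}\label{B.2}
Dr_m\ \text{ is analytic on }Z',\qquad\mathfrak b\doteq\det D=\prod_{\lambda\in Z'}\Big(\frac{k-\lambda}{k-\lambda^*}\Big)^{n_\lambda}.
\end{equation}

\begin{lemma}\label{lemB}
Let $\Delta=\operatorname{diag}(1/\mathfrak b,D)$ and
\[
\omega=\sum_{\lambda\in Z'}(1+|X|+T)^{n_\lambda}|\e^{-2\ii\theta(\lambda)}|+\sum_{\lambda\in Z\setminus Z'}(1+|X|+T)^{n_\lambda}|\e^{2\ii\theta(\lambda)}| .
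\]
Then $q^{\rm sol}=O(\omega)$, and $S=\Delta+O(\omega)$ outside any neighborhood of $Z\cup Z^*$.
\end{lemma}

\begin{proof}
The matrix $Y=S\Delta^{-1}$ is rational, with $Y(\infty)=\I$, $\det Y=1$ and $YY^\sharp=\I$. It is bounded uniformly in $(X,T)$ on small circles around its poles. It suffices to show that its principal parts are $O(\omega)$.

If $\lambda\in Z\setminus Z'$, then $Y\,L[-\mathfrak bDr_m\e^{2\ii\theta}]$ is analytic at $\lambda$.

If $\lambda\in Z'$, the vector $\mathfrak br_m$ is analytic and nonzero at $\lambda$. Complete it by constant columns to a matrix $\mathcal V=(\mathfrak br_m,\mathcal V_0)$ that is invertible near $\lambda$. The matrix $\mathcal W=(Dr_m,D\mathcal V_0)$ is analytic there, with $\det\mathcal W=\det\mathcal V$, and
\[
D^{-1}=\mathcal V\operatorname{diag}(1/\mathfrak b,1,\dots,1)\,\mathcal W^{-1}.
\]
Define the row $g$ by requiring that $\mathfrak bg$ be the first row of $\mathcal W^{-1}$. Then
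\[
L[r_m\e^{2\ii\theta}]\,\Delta^{-1}\,U[-g\,\e^{-2\ii\theta}]=\begin{pmatrix}\mathfrak b&-\mathfrak bg\,\e^{-2\ii\theta}\\ \mathfrak br_m\e^{2\ii\theta}&(0,\mathcal V_0)\mathcal W^{-1}\end{pmatrix}
\]
is analytic at $\lambda$. By \eqref{B.1}, so is $Y\,U[-g\,\e^{-2\ii\theta}]$.

In either case one block column of $Y$ is analytic near $\lambda$, and hence uniformly bounded there by the maximum principle. The other block column has the same principal part as this one multiplied by $\mathfrak bDr_m\e^{2\ii\theta}$ or by $g\,\e^{-2\ii\theta}$, respectively. The poles have order at most $n_\lambda$, and the derivatives of order less than $n_\lambda$ of the relevant exponential at $\lambda$ are $O(\omega)$. So the principal part is $O(\omega)$. The relation $Y=(Y^\sharp)^{-1}$ gives the mirror triangular conditions at $\lambda^*$, where the same argument applies.
\end{proof}

\end{document}
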